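\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ploc}{\mathcal{P}_{\mathrm{loc}}}
\newcommand{\Ptwo}{\mathcal{P}_{\geq2}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Wick polynomials and perturbative agreement\\ for elliptic field theories on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
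On a manifold of dimension $D\geq2$ we consider a real bosonic field with values in a Euclidean vector bundle twisted by densities of weight $w$. Its action is given by an arbitrary formally symmetric elliptic differential operator of order $m$. First we construct locally covariant Wick polynomials together with their E-product, we classify the ambiguities, and we bound the logarithmic violation of scaling by the number of loops. Subsequently we prove that the Leibniz rule and the principle of perturbative agreement can be imposed for all variations of the background if and only if $2wD\neq D-m$. For a scalar field of Laplace type with $w=0$ this is the condition $D>2$, which is therefore sharp. For half-densities there is no exceptional dimension. At the excluded weight, perturbative agreement can still be imposed for all variations which preserve the volume density. Finally we derive the Ward identities for diffeomorphisms and gauge transformations in interacting models.
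\end{abstract}

\section{Introduction}

In the algebraic approach to perturbative quantum field theory on curved backgrounds, nonlinear observables and their renormalized products are singled out by a list of axioms, chief among them general local covariance \cite{BFV03}. On globally hyperbolic spacetimes Hollands and Wald \cite{HW01,HW02} proved that such products exist and are unique up to local counterterms, see also \cite{BDF09,KM16}. These axioms still allow the result of a computation to depend on how the action is divided into a free and an interacting part. For this reason two further conditions were put forward in \cite{HW05}. The Leibniz rule says that a total derivative has no effect as an interaction. The principle of perturbative agreement (PPA) says that a change in the quadratic part of the action has the same effect whether it is treated exactly or as an interaction.

It is shown in \cite{HW05} that both conditions can be met by a Klein--Gordon field in dimension $D>2$, and that they cannot for $D=2$. The PPA was later obtained for variations of a gauge connection, for Dirac fields in \cite{Za15} and for Yang--Mills fields in \cite{TZ20}, in both cases for $D\leq4$. A version which allows for further interactions is given in \cite{DHP17}.

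The Riemannian theory was developed by Dappiaggi, Drago and Rinaldi \cite{DDR20}, see also \cite{Ke09}. They consider a real scalar field and an operator of Laplace type, and they introduce the E-product, which takes the place of time ordering. Their strongest existence theorem, at the end of \cite[Sec.~6.2]{DDR20}, states that for $D>2$ there are Wick monomials obeying the Leibniz rule and the PPA; for the proof they refer to \cite{HW05}. This leaves open the case $D=2$, fields with several components, and operators of other orders.

In this paper we settle these cases together. We allow any real, formally symmetric, elliptic differential operator of any order $m$, on a Euclidean vector bundle of any rank. The principal symbol need not be scalar or positive. The PPA compares fields on different backgrounds, so one must say what is kept fixed when the metric changes. We let the field be a density of weight $w$, the usual convention being $w=0$. Our main result, Theorem \ref{thm:main}, is that the Leibniz rule and the PPA can be imposed for all variations of the background if and only if
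\[
w\neq\frac{D-m}{2D}\,.
\]
Thus the restriction $D>2$ in \cite{DDR20} is necessary, but it is not a feature of two dimensions. Every dimension has exactly one bad weight, namely the one for which the operator does not determine a unit of length. The weight $w=\frac12$ is always good. In particular the PPA holds in every dimension for simultaneous variations of a metric, of an orthogonal gauge connection and of a matrix potential. We also lower the order of almost homogeneous scaling allowed in \cite{DDR20} for a product of monomials of degrees $k_i$ from $\sum k_i$ to $\lfloor\frac12\sum k_i\rfloor$, which is optimal in even dimensions.

The proofs do not rely on the existence theorems of \cite{HW05,DDR20}. We start from an E-product defined by complex powers and by Speer's evaluator \cite{Sp69}, see also \cite{GPZ23}. The closest precedent is the work of Dang and Zhang \cite{DZ21} on scalar Schr\"odinger operators on closed manifolds; related constructions appear in \cite{BBK09,GHP16}. We then remove the violation of the PPA by induction on the number of loops. The violation is a closed local one-form on the space of operators, a consistency condition of Wess--Zumino type \cite{WZ71}, as in \cite{HW05,Za15}. The new ingredient is a covariant way of integrating this form. We build a density, a metric and a connection out of the operator alone, and use them to select a preferred splitting of every action into a free and an interacting part. This is a variant of the familiar cancellation of anomalies by a compensating field, the compensator being here a function of the action. The only possible obstruction sits at one loop, and a zeta determinant shows that it vanishes. The use of half-densities as field variables goes back to Fujikawa \cite{Fu81}.

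Our results concern real bosonic fields in Riemannian signature. We make no claim about Lorentzian backgrounds or about fermionic and chiral fields, for which further anomalies are known \cite{AW84}.

\vskip.3cm
\noindent The paper is organized as follows. Section \ref{sec:setting} fixes the setting. In Section \ref{sec:E} we define the E-product and prove its existence and its uniqueness up to counterterms. Section \ref{sec:PPA} contains the statement and the proof of the main theorem. In Section \ref{sec:int} we apply it to interacting models. Appendix \ref{app} supplies the meromorphic continuation used in Section \ref{sec:E}.

\subsection{General Setting}\label{sec:setting}

We fix integers $D\geq2$, $m\geq1$, $N\geq1$ and a real number $w$, and we set
\[
a:=m-D+2wD\,.
\]
The weight $w$ is called \emph{critical} if $a=0$. Let $M$ be a $D$-dimensional manifold without boundary, not necessarily compact, and let $B\to M$ be a real Euclidean vector bundle of rank $N$. Write $B_w=B\otimes|\Lambda|^w$, where $|\Lambda|$ is the density bundle. Field configurations are sections $\varphi\in\Gamma(B_w)$. They are paired with $\Gamma_c(B_{1-w})$ by integration, with no need of a metric on $M$.

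A \emph{background} is a pair $h=(g,E)$, where $g$ is a Riemannian metric with volume density $\mu_g$ and $E\colon\Gamma(B_w)\to\Gamma(B_{1-w})$ is a real, formally symmetric, elliptic differential operator of order $m$. We assume that at least one background exists, which is automatic for even $m$. An \emph{arrow} is a fibrewise isometric bundle map which covers an open embedding and intertwines the backgrounds. Scaling acts by
\[
h_\lambda:=(\lambda^{-2}g,\lambda^aE)\,,\qquad\lambda>0\,.
\]
Let $d_\lambda(x)=\lambda x$ on $\R^D$. If $E=\sum e_\gamma(x)\partial^\gamma$ in a chart and an orthonormal frame, then
\begin{equation}\label{eq:blow}
h^{(\lambda)}:=(d_\lambda^*h)_\lambda=\Big(g_{ij}(\lambda x),\ \sum_\gamma\lambda^{m-|\gamma|}e_\gamma(\lambda x)\partial^\gamma\Big)\,.
\end{equation}
This family of backgrounds extends smoothly through $\lambda=0$.

A \emph{parametrix} is a real symmetric distributional kernel $P$, with values in $B_w\boxtimes B_w$, such that $EP-1$ has a smooth kernel. Parametrices are classical pseudodifferential operators of order $-m$, and they form an affine space over the smooth symmetric kernels $S$. For a smooth family $h_s$, a family $P_s$ is called smooth if its local symbols and smoothing remainders are smooth in $s$. The symbolic construction provides such families. After a cut-off, they are supported in any given neighbourhood of the diagonal.

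We denote by $\Ploc$ the space of functionals spanned by the constants and by the \emph{monomials}
\[
F(\varphi)=\int f\,\partial^{\alpha_1}\varphi_{b_1}\cdots\partial^{\alpha_k}\varphi_{b_k}\,dx\,,
\]
with $f$ smooth and compactly supported in a chart. The subspace spanned by the monomials of degree $k\geq2$ is $\Ptwo$. Primes denote functional derivatives. As in \cite{DDR20} we write
\[
\Upsilon_SF=\tfrac12\langle S,F''\rangle\,,\qquad F\cdot_PG=\sum_{k\geq0}\tfrac1{k!}\langle F^{(k)},P^{\otimes k}G^{(k)}\rangle\,.
\]

\begin{remark}\label{rem:model}
The model of \cite{DDR20} has $N=1$, $m=2$, $w=0$ and $E=\mu_gE_{g,A,c}$, where $E_{g,A,c}=-(\nabla_j-A_j)g^{jk}(\nabla_k+A_k)+c$. Its version of weight $w$ is $E=\mu_g^{1-w}E_{g,A,c}\,\mu_g^{-w}$. In both cases $(g,A,c)\mapsto(\lambda^{-2}g,A,\lambda^2c)$ induces $h\mapsto h_\lambda$. On a fixed background all weights describe the same theory. They differ only in how configurations on different backgrounds are identified.
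\end{remark}

\section{The E-Product of Local Functionals}\label{sec:E}

Given symmetric multilinear maps $T_n$ on $\Ploc$, we write $T(e^F)=1+\sum_{n\geq1}T_n(F,\dots,F)/n!$ and $T(G\otimes e^F)=\frac{d}{dt}T(e^{F+tG})|_{t=0}$. All such series are formal, and identities between them are meant order by order.

\begin{definition}\label{def:E}
An \emph{E-product} assigns to each background symmetric multilinear maps $T_n=T_n^h$, which send $F_1,\dots,F_n\in\Ploc$ to a real valued function of $(P,\varphi)$, with the following properties.
\begin{enumerate}
\item \emph{Covariance.} $T^{h'}(e^{\chi_*F})(P',\varphi')=T^h(e^F)(\chi^*P',\chi^*\varphi')$ for every arrow $\chi$ from $h$ to $h'$.
\item \emph{Equivariance.} $T(e^F)(P+S,\cdot)=\exp[\Upsilon_S]\,T(e^F)(P,\cdot)$.
\item \emph{Field independence.} $T(e^F)(P,\varphi)=T(e^{F(\varphi+\cdot)})(P,0)$.
\item \emph{Linear fields.} For $c\in\R$ and $\ell\in\Gamma_c(B_{1-w})$,
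\[
T(e^{F+c+\ell})(P,\varphi)=e^{c+\langle\ell,\varphi\rangle+\frac12\langle\ell,P\ell\rangle}\,T(e^F)(P,\varphi+P\ell)\,.
\]
\item \emph{Support factorization.} $T(e^{F+G})=T(e^F)\cdot_PT(e^G)$ if $F$ and $G$ have disjoint supports.
\item \emph{Regularity.} For smooth families $(h_s,P_s)$ and monomials $F_i$ with coefficients $f_i$, the expression $T_n^{h_s}(F_1,\dots,F_n)(P_s,0)$ defines a distribution in $(s,x_1,\dots,x_n)$. Every covector $(\tau,p_1,\dots,p_n)$ in its wave front set has $\tau=0$ and $\sum_{i:\,x_i=x}p_i=0$ for all $x\in M$.
\item \emph{Scaling.} Define $T^\lambda$ on the background $h$ by
\[
T^\lambda(e^F)(P,\varphi):=T^{h_\lambda}\big(e^{F(\lambda^{a/2}\cdot)}\big)(\lambda^{-a}P,\lambda^{-a/2}\varphi)\,.
\]
Then $T^\lambda_n(F_1,\dots,F_n)$ is a polynomial in $\log\lambda$, whose degree is bounded in terms of $n$ and of the degrees of the $F_i$.
\end{enumerate}
\end{definition}

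\begin{remark}
For a test tensor $\omega$ let $F_\omega=\int\langle\omega,(j_\infty\varphi)^{\otimes k}\rangle\mu_g$. Extend $T_n$ complex linearly. In view of Theorem \ref{thm:unique} below, $\omega_1\otimes\dots\otimes\omega_n\mapsto T_n(F_{\omega_1},\dots,F_{\omega_n})$ is a family of Wick monomials in the sense of \cite[Sec.~6.1]{DDR20}; axioms (4) and (6) ask for more than is required there. The \emph{Leibniz rule}, condition T10 of \cite{HW05}, says that Wick monomials depend on $\omega_i$ only through the functional $F_{\omega_i}$. Hence every E-product satisfies it.\footnote{We follow \cite{HW05} on this point. The formula displayed for the Leibniz rule in \cite{DDR20} cannot be read literally: for $k=2$ and $\varphi=0$ its right hand side vanishes, while its left hand side depends on $P$.}
\end{remark}

We shall use two simple facts repeatedly. First, $\exp[\Upsilon_S]$ intertwines $\cdot_P$ and $\cdot_{P+S}$. So, given (2), it suffices to check (5) for one parametrix vanishing near $\supp F\times\supp G$, and then $\cdot_P$ is the pointwise product. Second, by \cite[Sec.~8.2]{Ho03} the wave front condition in (6) is preserved by differentiation, multiplication by smooth functions, integration over some of the $x_i$, push-forward along partial diagonals, and products of distributions depending on disjoint sets of $x_i$.

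\subsection{Existence of the E-Product}\label{sec:exist}

A \emph{scale} is a covariant assignment of a positive density $\mu$ to each background, depending smoothly on a finite jet of $h$, such that $\mu$ is multiplied by $\lambda^{-D}$ under $h\mapsto h_\lambda$. An example is $\mu_g$. Given a scale, put
\[
A:=\mu^{2w-1}E\colon\Gamma(B_w)\to\Gamma(B_w)\,.
\]
From now on the letter $A$ refers to this operator. It is formally self-adjoint for the inner product weighted by $\mu^{1-2w}$, and scaling multiplies it by $\lambda^m$. We use the following standard facts on the complex powers of $A^2$ \cite{Se67,KV94,PS07}.
\begin{itemize}
\item[(S1)] There is a holomorphic family $J(z)$ of properly supported classical operators of order $-mz$, with $J(0)=1$, whose complete symbol is Seeley's symbol of $(A^2)^{-z/2}$. Each homogeneous term of the symbol depends smoothly on a finite jet of $A$. The family is unique up to holomorphic families of smooth kernels, and it can be chosen smooth in parameters. Scaling multiplies it by $\lambda^{-mz}$.
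\item[(S2)] For a differential operator $X$, the value of the kernel of $XJ(z)$ on the diagonal continues meromorphically from large $\operatorname{Re}z$, with simple poles. The residue at $z_0$ is a nonzero constant times the integral over $|\xi|=1$ of the term of degree $-D$ in the symbol of $XJ(z_0)$. For $X=1$ there is no pole at $0$, and the fibrewise trace of the value at $0$ is a density $\zeta$ depending smoothly on a finite jet of $A$.
\item[(S3)] If $M$ is closed and $A$ is invertible, one may take $J(z)=(A^2)^{-z/2}$. The continuation of $\Tr J(z)$ is then smooth in parameters.
\end{itemize}
Let $K(z)$ be the symmetrization of $J(z)P$, chosen real for real $z$. Then $K(0)=P$, and we are free to add a holomorphic family of smooth symmetric kernels vanishing at $z=0$.

Next we recall Speer's evaluator \cite{Sp69}. Let $u(z_1,\dots,z_e)$ be a germ at $0$ which becomes holomorphic after multiplication by a product of linear forms $\sum_{j\in I}z_j$. Choose small radii with $\epsilon_j>\epsilon_1+\dots+\epsilon_{j-1}$. Then $\ev u$ is the mean value of $u$ on the torus $|z_{\pi(j)}|=\epsilon_j$, averaged over all permutations $\pi$. By Cauchy's theorem it does not depend on the radii, and $\ev u=u(0)$ for holomorphic $u$. By Fubini's theorem $\ev$ is multiplicative on germs in disjoint sets of variables, also when one factor is a distribution and the other a test function. Rotating all variables by a common phase shows that $\ev$ kills homogeneous germs of nonzero degree.

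\begin{proposition}\label{prop:exist}
For every scale, the finite sum
\begin{equation}\label{eq:base}
T_n(F_1,\dots,F_n):=\sum_{e\geq0}\frac1{e!}\ev\Big[\Upsilon_{K(z_1)}\cdots\Upsilon_{K(z_e)}(F_1\cdots F_n)\Big]
\end{equation}
defines an E-product. If the scale depends only on $E$, so does $T$.
\end{proposition}

\begin{proof}
The bracket is defined for large $\operatorname{Re}z_j$, where the kernels have as many continuous derivatives as needed. Lemma \ref{lem:mero} continues it to a germ to which $\ev$ applies, and gives (6). Axiom (3) holds before the continuation, hence after it.

Add to $K(z)$ a holomorphic family $S(z)$ of smooth symmetric kernels and expand. In each term, multiplicativity of $\ev$ replaces every $S(z_j)$ by $S(0)$. So \eqref{eq:base} is multiplied by $\exp[\Upsilon_{S(0)}]$. This proves (2) and shows that $T$ does not depend on the choice of $K$. Since $K$ can be pulled back along arrows, (1) follows.

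For (5), cut off $K(z)$ so that it vanishes near $\supp F\times\supp G$, and use multiplicativity. For (4), note that $K(z)\ell$ is a holomorphic family of smooth sections. Hence
\[
T(\ell\otimes e^F)=\langle\ell,\varphi\rangle\,T(e^F)+\langle T(e^F)',P\ell\rangle\,,
\]
which integrates to (4), the case of constants being obvious.

Finally $T^\lambda$ is obtained by inserting $\lambda^{-m(z_1+\dots+z_e)}$ in the bracket. The bracket is a holomorphic germ divided by a homogeneous polynomial of some degree $k$, bounded in terms of $e$ and $n$. Only the terms of degree at most $k$ in the Taylor series of the inserted factor contribute to $\ev$. This gives (7).
\end{proof}

\subsection{Uniqueness of the E-Product}\label{sec:unique}

Let $T$ be an E-product and put $W(F)=\log T(e^F)$. The \emph{vacuum amplitude} is
\[
\V(F):=W(F)(P,0)\,,\qquad F\in\Ptwo\,.
\]
We write $\V[F_1,\dots,F_n]$ for its multilinear coefficients, and similarly for other series. Let the $F_i$ be homogeneous of degrees $k_i\geq2$. Covariance under $\varphi\mapsto-\varphi$ shows that the coefficient vanishes unless $\sum k_i$ is even. We assign to it the \emph{loop number} $L=1+\sum_i(k_i/2-1)$. This splits $\V$ as $\sum_{L\geq1}\V_L$. Quadratic arguments do not affect the loop number.

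For $F\in\Ploc$ let $F_\psi:=F(\psi+\cdot)-F(\psi)-F'(\psi)\in\Ptwo$, and let $\varphi_*$ be the formal solution of $\varphi_*=\varphi+PF'(\varphi_*)$. Shift the field by $\varphi_*$ using (3), and remove the constant and linear terms using (4). The result is $W=\sum_{L\geq0}W_L$, where
\begin{equation}\label{eq:loop}
W_0(F)(\varphi)=F(\varphi_*)-\tfrac12\langle F'(\varphi_*),PF'(\varphi_*)\rangle\,,\qquad
W_L(F)(\varphi)=\V_L(F_{\varphi_*})\quad(L\geq1)\,.
\end{equation}
So $\V$ determines $T$. If $F^\hbar:=\hbar^{-1}F(\hbar^{1/2}\cdot)$, then
\begin{equation}\label{eq:hbar}
W(F^\hbar)(\hbar^{-1/2}\varphi)=\sum_{L\geq0}\hbar^{L-1}W_L(F)(\varphi)\,.
\end{equation}
Let $\partial_S$ be the derivative along $P+tS$. Equivariance gives Polchinski's equation \cite{Po84}, $\partial_SW=\frac12\langle S,W''+W'\otimes W'\rangle$. Separate the loop orders by \eqref{eq:hbar}, and use that $W_0'(0)=0$ for $F\in\Ptwo$. We obtain
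\begin{equation}\label{eq:pol}
\partial_S\V_L=\tfrac12\langle S,U_L\rangle\,,\qquad
U_L:=\Big(W_{L-1}''+\sum_{0<j<L}W_j'\otimes W_{L-j}'\Big)\Big|_{\varphi=0}\,.
\end{equation}
The kernel $U_L$ involves only loop numbers less than $L$.

\begin{definition}
A \emph{counterterm} is a covariant assignment to each background of a formal series $C(F)$, $F\in\Ptwo$, without constant term, such that $C^{h_\lambda}(F(\lambda^{a/2}\cdot))=C^h(F)$. Its coefficients are required to vanish when the supports have no common point. On monomials in a chart they are required to be finite sums
\begin{equation}\label{eq:normal}
C[F_1,\dots,F_n]=\sum_\beta\int b_\beta\,f_1\,\partial^{\beta_2}f_2\cdots\partial^{\beta_n}f_n\,dx\,,
\end{equation}
where $b_\beta(x)$ is a smooth function of a finite jet of $h$ at $x$. Counterterms are graded by the loop number in the same way as $\V$.
\end{definition}

The next lemma follows the scaling arguments of \cite{HW02,KM16}.

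\begin{lemma}\label{lem:local}
Let $C^h(F)$ be a formal series without constant term which does not depend on a parametrix. Assume that it satisfies the analogues of (1), (6) and (7), and that its coefficients vanish when the supports have no common point. Then $C$ is a counterterm. The same holds if the background includes a further symmetric operator $q$ of order at most $m$ which scales like $E$.
\end{lemma}

\begin{proof}
Fix the type of the monomials. The distribution in (6) is supported on the total diagonal and its wave front set is conormal to it. By \cite[Thm.~2.3.5]{Ho03} it is locally of the form \eqref{eq:normal}, with uniquely determined coefficients which are smooth in $x$ and in the parameters. By covariance $b^h_\beta(x)$ depends only on the germ of $h$ at $x$, and we may translate $x$ to $0$. Write $b(h)=b^h_\beta(0)$.

Covariance under $d_\lambda$ and (7) give
\[
b(h^{(\lambda)})=\lambda^dp(\log\lambda)\,,\qquad d=d_0-|\beta|\,.
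\]
Here $p$ is the polynomial provided by (7), $p(0)=b(h)$, and $d_0$ depends only on the type of the monomials. By \eqref{eq:blow} the left hand side is smooth at $\lambda=0$. Hence $p$ is constant, and it vanishes unless $d$ is a non-negative integer. This proves exact homogeneity and bounds $|\beta|$.

Write $E$ as the symmetric part of an operator with unconstrained coefficients. Let $\tilde h$ be obtained by replacing these coefficients, and those of $g$, by their Taylor polynomials of degree $d$. Then $h^{(\lambda)}=\tilde h^{(\lambda)}+\lambda^{d+1}k_\lambda$ with $k_\lambda$ smooth. Since $b(\tilde h^{(\lambda)}+tk_\lambda)$ is smooth near $(\lambda,t)=(0,0)$,
\[
\lambda^d\big(b(h)-b(\tilde h)\big)=b(h^{(\lambda)})-b(\tilde h^{(\lambda)})=O(\lambda^{d+1})\,.
\]
So $b(h)=b(\tilde h)$, which is a smooth function of the $d$-jet by (6). A further operator $q$ is treated exactly like $E$.
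\end{proof}

For a counterterm $C$ let $\widehat C(F)$ be the functional $\varphi\mapsto C(F_\varphi)$, and define
\[
T^C(e^F):=T\big(e^{F+\widehat C(F)}\big)\,.
\]

\begin{lemma}\label{lem:insert}
$T^C$ is an E-product. Adding to $C$ a counterterm $C_L$ of loop number $L$ adds $C_L$ to the amplitude $\V_L$ of $T^C$ and leaves $\V_j$ unchanged for $j<L$.
\end{lemma}

\begin{proof}
By \eqref{eq:normal} the coefficients of $\widehat C(F)$ lie in $\Ploc$. The map $\widehat C$ is covariant and commutes with shifts of $\varphi$ and with scaling. It ignores constant and linear terms of $F$, does not enlarge supports, and is additive on functionals with disjoint supports. This gives (1)--(5) and (7). Axiom (6) follows from \eqref{eq:normal} by push-forward along partial diagonals.

Next, $\widehat C_j(F^\hbar)=(\hbar^j\widehat C_j(F))^\hbar$. By \eqref{eq:hbar}, the series $\sum\hbar^jW_j(F)$ for $T^C$ equals the one for $T$ evaluated at $F+\sum_j\hbar^j\widehat C_j(F)$. So $C_L$ first appears at order $\hbar^L$, through the variation of $W_0$. By \eqref{eq:loop} the variation of $W_0$ in a direction $G$ is $G(\varphi_*)$. For $F\in\Ptwo$ and $\varphi=0$ we have $\varphi_*=0$, and $\widehat C_L(F)(0)=C_L(F)$.
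\end{proof}

The first part of the following theorem is the version, in our setting, of the main theorem of renormalization \cite{HW03,BDF09,DDR20}.

\begin{theorem}\label{thm:unique}
If $T$ and $\widetilde T$ are E-products, then $\widetilde T=T^C$ for a unique counterterm $C$. Moreover, for every E-product, $W_L^\lambda$ has degree at most $L$ in $\log\lambda$. In particular, if $F_i$ has degree $k_i$, then $T_n^\lambda(F_1,\dots,F_n)$ has degree at most $\lfloor\frac12\sum k_i\rfloor$.
\end{theorem}

\begin{proof}
Suppose that two E-products agree below loop number $L$. By \eqref{eq:pol} the difference of their amplitudes $\V_L$ does not depend on $P$. If the supports of the arguments fall into two disjoint groups, choose $P$ vanishing between the groups. Then both coefficients are zero by (5). So the difference is supported on the total diagonal, and it is a counterterm by Lemma \ref{lem:local}. Lemma \ref{lem:insert} now determines $C_1,C_2,\dots$ in turn.

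Apply this to the E-product $T^\lambda$ and write $T^\lambda=T^{C(\lambda)}$. By induction on the loop number, the coefficients of $C(\lambda)$ are polynomials in $\log\lambda$. Let $\beta=\sum_{j\geq1}\beta_j$ be the derivative of $C(\lambda)$ at $\lambda=1$. Counterterms commute with scaling, so $T^{\lambda\lambda'}=(T^\lambda)^{C(\lambda')}$. Differentiating at $\lambda'=1$ gives
\[
\lambda\partial_\lambda W_L^\lambda(F)=\sum_{j=1}^L\frac{d}{dt}W^\lambda_{L-j}\big(F+t\widehat\beta_j(F)\big)\Big|_{t=0}\,.
\]
Since $W_0^\lambda$ does not depend on $\lambda$, the bound follows by induction. Finally, $T_n$ is a sum of products of coefficients of $W$ whose loop numbers add up to at most $\frac12\sum k_i$.
\end{proof}

\begin{remark}
The bound is attained in every even dimension. Take $w=0$, $\mu=\mu_g$ and $E=-\Delta+1$ on flat $\R^D$. Then $K(z)(x,x)=(4\pi)^{-D/2}\Gamma(1+z-D/2)/\Gamma(1+z)$ has a pole at $0$. By \eqref{eq:base}, $T_1^\lambda(\int f\varphi^{2k})$ has degree exactly $k$. A counterterm adds only monomials of lower degree, so the same holds for every E-product.
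\end{remark}

\section{The Principle of Perturbative Agreement}\label{sec:PPA}

A \emph{variation} of $h$ is a smooth family $h_s$ with $h_0=h$ which is constant outside a compact set. We write
\[
q:=\partial_sE_s|_{s=0}\,,\qquad Q(\varphi):=\tfrac12\langle\varphi,q\varphi\rangle\,.
\]
Let $P_s$ be a smooth family of parametrices with $P_0=P$. Differentiating $E_sP_s-1$ shows that $S=\partial_sP_s|_{s=0}+PqP$ is smooth. We call $P_s$ \emph{adapted} if $S=0$. Any family becomes adapted after subtracting $sS$.

\begin{definition}\label{def:PPA}
An E-product satisfies the \emph{PPA} for the variation $h_s$ if, for all adapted $P_s$,
\begin{equation}\label{eq:PPA}
\frac{d}{ds}T^{h_s}(e^F)(P_s,\varphi)\Big|_{s=0}=-T(Q\otimes e^F)+T_1(Q)\,T(e^F)+\langle T(e^F)',Pq\varphi\rangle\,,
\end{equation}
where the right hand side is evaluated at $(P,\varphi)$ on the background $h$.
\end{definition}

For a family which is not adapted, equivariance adds $\Upsilon_ST(e^F)$ to the right hand side. In \cite{DDR20} the PPA requires the $s$-derivatives of $T^{h_s}(e^F)(P_s)$ and of $\exp[\Upsilon_{P_s-P}]T^h(e^F)(P)$ to agree, the singular contractions being renormalized by the E-product. It is observed there, following \cite{HW05}, that the first derivative suffices. Equation \eqref{eq:PPA} is this condition written out. Indeed, expanding $T_1(Q)\cdot_PT(e^F)$ shows that its right hand side is the renormalized value of $\Upsilon_{-PqP}T(e^F)$.

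\begin{theorem}\label{thm:main}
Let $D\geq2$, $m\geq1$, $N\geq1$ and $w\in\R$.
\begin{itemize}
\item[(i)] If $2wD\neq D-m$, there is an E-product which satisfies the PPA for all variations. It depends on the background only through $E$.
\item[(ii)] If $2wD=D-m$, no E-product satisfies the PPA for all variations.
\item[(iii)] For every $w$ there is an E-product which satisfies the PPA for all variations with $\mu_{g_s}=\mu_g$.
\end{itemize}
The E-products in (i) and (iii) obey the Leibniz rule and the scaling bound of Theorem \ref{thm:unique}.
\end{theorem}

\subsection{The PPA for a Non-Critical Weight}

In this subsection $a\neq0$. All E-products will depend only on $E$, so we drop $g$.

\subsubsection{First Step: The Geometry Determined by the Operator}

\begin{lemma}\label{lem:geom}
There is a scale which depends only on $E$. Moreover there is a covariant linear projection $\Pi^E$ from the symmetric differential operators $\Gamma(B_w)\to\Gamma(B_{1-w})$ of arbitrary order onto those of order at most $m$, such that $\Pi^{\lambda^aE}=\Pi^E$. On operators of bounded order, $\Pi^E$ acts as a differential operator whose coefficients are smooth functions of a finite jet of $E$.
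\end{lemma}

\begin{proof}
For any positive density $\mu$ let $\sigma$ be the principal symbol of $\mu^{2w-1}E$, and put
\[
\Sigma_x:=\{\xi\in T_x^*M:\ |\det\sigma(x,\xi)|\leq1\}\,.
\]
By ellipticity this is a compact star-shaped set whose boundary depends smoothly on $\sigma$. Its Lebesgue volume $\vol\Sigma_x$ is a density at $x$. Replacing $\mu$ by $t\mu$ dilates $\Sigma_x$ by $t^{(1-2w)/m}$, so it multiplies $\vol\Sigma_x/\mu$ by $t^{-a/m}$. As $a\neq0$, there is a unique $\mu$ with $\vol\Sigma_x=\mu$. Replacing $E$ by $\lambda^aE$ at fixed $\mu$ multiplies the volume by $\lambda^{-aD/m}$. So the solution is multiplied by $\lambda^{-D}$, and it is a scale. We use this scale from now on.

The average of $\xi\otimes\xi$ over $\Sigma_x$ is a Riemannian metric. Scaling multiplies it by a constant, so its Levi-Civita connection is scale invariant.

To obtain a connection on $B_w$, let $r(X)$ be the residue at $z=D/m$ of the diagonal value of $XJ(z)$, for $X$ a differential operator of order at most one. By (S1) and (S2) it is a real, endomorphism valued density, depending smoothly on finite jets of $E$ and $X$. Clearly $r(bX)=b\,r(X)$ for every endomorphism $b$. Also $r(1)$ is invertible, being a nonzero multiple of $\int_{|\xi|=1}(\sigma^2)^{-D/2m}$. Given a vector field $v$, choose $X$ with the same principal symbol as differentiation along $v$, and set
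\[
\nabla_v:=X-r(X)\,r(1)^{-1}\,.
\]
This does not depend on the choice of $X$, and it is $C^\infty(M)$-linear in $v$. So $\nabla$ is a connection. It is scale invariant, because scaling multiplies $r$ by a constant.

Using the two connections, every differential operator is uniquely a sum $\sum_jc_j\cdot\nabla^j$ of symmetrized covariant derivatives. Define $\Pi^E$ by discarding the terms with $j>m$ and taking the formally symmetric part.
\end{proof}

\subsubsection{Second Step: The Defect}

Let $q$ be a compactly supported symmetric operator of order at most $m$. Denote by $\delta_q$ the derivative at $s=0$ along
\[
(E+sq,\ P_s,\ F+sQ,\ \varphi-sPq\varphi)\,,\qquad P_s\text{ adapted}\,.
\]
By (2) and (6) it does not depend on the choice of $P_s$, and it is linear in $q$. Any other variation with velocity $q$ gives the same derivative, since $E+sq+s^2r_s$ lies in the two-parameter family $E+sq+tr_s$. Put
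\[
\omega(q):=T_1(Q)(P,0)\,.
\]
Dividing \eqref{eq:PPA} by $T(e^F)$ turns it into $\delta_qW=Q(\varphi)+\omega(q)$.

Differentiating the equation for $\varphi_*$ gives
\[
\big(1-PF''(\varphi_*)\big)\delta_q\varphi_*=-Pq\varphi-PqPF'(\varphi_*)+Pq\varphi_*=0\,,
\]
so $\delta_q\varphi_*=0$. It follows from \eqref{eq:loop} that
\begin{equation}\label{eq:dW}
\delta_qW_0=Q\big(\varphi_*-PF'(\varphi_*)\big)=Q(\varphi)\,,\qquad\delta_qW_L=(\delta_q\V_L)(F_{\varphi_*})\quad(L\geq1)\,.
\end{equation}
Hence the PPA for all variations is equivalent to the conditions
\begin{equation}\label{eq:PL}
\delta_q\V_L=\one_{L=1}\,\omega(q)\quad\text{for all }q\,,\qquad L=1,2,\dots
\end{equation}
We measure their failure by the \emph{defect} $\Delta_q(F):=\delta_q\V_L(F)-\one_{L=1}\,\omega(q)$. We also set
\[
\Omega(q_1,q_2):=\delta_{q_1}\omega(q_2)-\delta_{q_2}\omega(q_1)\,,
\]
where the argument of $\omega$ is held fixed.

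\begin{lemma}\label{lem:defect}
Let $L\geq1$ and assume \eqref{eq:PL} for all smaller loop numbers. Then $\Delta_q$ does not depend on $P$. It is a counterterm of loop number $L$ with the further background field $q$, and it is linear in $q$. Moreover
\begin{equation}\label{eq:closed}
\delta_{q_1}\Delta_{q_2}-\delta_{q_2}\Delta_{q_1}=-\one_{L=1}\,\Omega(q_1,q_2)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dW} we have $\delta_qW_j=\one_{j=0}\,Q(\varphi)+\one_{j=1}\,\omega(q)$ for $j<L$. Differentiate this once and twice in $\varphi$ at $0$, recalling that $\delta_q$ moves $\varphi$ with velocity $-Pq\varphi$. At $\varphi=0$ we get
\[
\delta_qW_j'=qPW_j'\,,\qquad\delta_qW_j''=qPW_j''+W_j''Pq+\one_{j=0}\,q\,.
\]
Hence $\delta_qU_L=qPU_L+U_LPq+\one_{L=1}\,q$. Changing $P$ in the direction $S$ changes the velocity $-PqP$ by the smooth kernel $-(SqP+PqS)$. Therefore \eqref{eq:pol} gives
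\[
\partial_S\delta_q\V_L=\tfrac12\langle S,\delta_qU_L\rangle-\tfrac12\langle SqP+PqS,U_L\rangle=\tfrac12\one_{L=1}\langle S,q\rangle=\one_{L=1}\,\partial_S\omega(q)\,.
\]
So $\Delta_q$ does not depend on $P$.

The constant term of $\Delta_q$ vanishes by the definition of $\omega$. Its other coefficients are
\begin{equation}\label{eq:coef}
\Delta_q[F_1,\dots,F_n]=\frac{d}{ds}\V_L^{E+sq}[F_1,\dots,F_n](P_s)\Big|_{s=0}+\V_L[Q,F_1,\dots,F_n](P)\,.
\end{equation}
Suppose that the supports of $q,F_1,\dots,F_n$ fall into two disjoint groups. Choose an adapted $P_s$ supported very close to the diagonal. The second term vanishes by (5). So does the first, if both groups contain some $F_i$. Otherwise $q$ and $PqP$ vanish near the supports of the $F_i$, and the first term vanishes by (1) and (2). By a partition of unity, \eqref{eq:coef} vanishes whenever the $n+1$ supports have no common point. In particular $\Delta_q$ is defined, by a cut-off, for $q$ of arbitrary support. Properties (1), (6) and (7) pass from $T$ to \eqref{eq:coef}, so Lemma \ref{lem:local} applies.

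Finally, let $q_s=s_1q_1+s_2q_2$. Any smooth family of parametrices for $E+q_s$ has the Taylor coefficients of $\sum_k(-Pq_s)^kP$, up to smooth kernels. Correct it so that they agree up to second order. Then $\delta_{q_1}\delta_{q_2}\V_L$ and $\delta_{q_2}\delta_{q_1}\V_L$ both equal the mixed derivative of $\V_L$ along this family, with $F$ replaced by $F+s_1Q_1+s_2Q_2$. This proves \eqref{eq:closed}.
\end{proof}

\subsubsection{Third Step: Wick Squares}

\begin{lemma}\label{lem:torus}
Every point of a background has a neighbourhood admitting an arrow into a background on a closed manifold whose operator is invertible.
\end{lemma}

\begin{proof}
In a chart centred at the point, the operators $E^{(\lambda)}$ in \eqref{eq:blow} converge smoothly on the unit ball, as $\lambda\to0$, to a homogeneous operator $E^{(0)}$ with constant coefficients. On the torus $\R^D/(10\mathbb Z)^D$ this operator is self-adjoint and its kernel consists of the constants. Choose a cut-off $\chi$ in the unit ball, equal to $1$ near $0$, and a nonzero function $\eta\geq0$ vanishing on that ball. Since $\eta$ is positive definite on the kernel, first order perturbation theory shows that $E^{(0)}+\epsilon\eta$ is invertible for some small $\epsilon>0$. For small $\lambda$ the operator
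\[
\lambda^{-a}\big(E^{(0)}+\epsilon\eta+\chi(E^{(\lambda)}-E^{(0)})\chi\big)
\]
is then symmetric, elliptic and invertible. Near $0$ it equals $d_\lambda^*E$.
\end{proof}

\begin{proposition}\label{prop:oneloop}
There is an E-product, depending only on $E$, with $\Omega=0$. On closed manifolds with $E$ invertible and $P=E^{-1}$ it satisfies $\omega(q)=\frac12\partial_q\log\det|A|$, where $\det$ is the zeta determinant.
\end{proposition}

\begin{proof}
Start from \eqref{eq:base} with the scale of Lemma \ref{lem:geom}. Its one-form is $\omega_0(q)=\frac12\ev\langle K(z),q\rangle$. Let $\nu(q)=\mu^{-1}\partial_q\mu$, and let $F''$ denote the Hessian of $F$ at $0$. By (S2) and Lemma \ref{lem:geom},
\[
C(F):=\big(w-\tfrac12\big)\int\nu(\Pi^EF'')\,\zeta
\]
is a counterterm of loop number one. After inserting it, the one-form becomes
\[
\omega(q)=\omega_0(q)+\big(w-\tfrac12\big)\int\nu(q)\,\zeta\,.
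\]

Let $M$ be closed, let $E$ be invertible and take $P=E^{-1}$. By definition $\log\det|A|=-\partial_z\Tr J(z)|_{z=0}$ with $J(z)=(A^2)^{-z/2}$. We have
\[
\partial_q\Tr J(z)=-z\Tr\big((\partial_qA)A^{-1}J(z)\big)\,,\qquad\partial_qA=\mu^{2w-1}q+(2w-1)\nu(q)A\,.
\]
Since $A^{-1}J(z)\mu^{2w-1}=K(z)$, this gives
\[
\partial_q\log\det|A|=\ev\Tr\big(qK(z)\big)+(2w-1)\int\nu(q)\,\zeta=2\omega(q)\,.
\]
The family $(E+sq)^{-1}$ is adapted. So $\delta_{q_1}\omega(q_2)$ is a mixed second derivative of $\frac12\log\det|A|$, and $\Omega=0$ on such backgrounds.

On a general background, \eqref{eq:coef} with $L=1$ shows that $\Omega(q_1,q_2)=\Delta_{q_1}[Q_2]-\Delta_{q_2}[Q_1]$. By Lemma \ref{lem:defect}, $\Omega$ is therefore local, covariant and independent of $P$. By Lemma \ref{lem:torus} it vanishes identically.
\end{proof}

\subsubsection{Fourth Step: Removal of the Defect}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
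Start from the E-product of Proposition \ref{prop:oneloop}. Let $L\geq1$ and assume that \eqref{eq:PL} has been achieved for all smaller loop numbers. By Lemma \ref{lem:defect} and Proposition \ref{prop:oneloop}, the defect at order $L$ is local and
\begin{equation}\label{eq:sym}
\delta_{q_1}\Delta_{q_2}=\delta_{q_2}\Delta_{q_1}\,.
\end{equation}
We construct a counterterm $C$ of loop number $L$ with $\delta_qC=-\Delta_q$.

Write $y=(E,F)$ with $F\in\Ptwo$. For a symmetric operator $\rho$ of order at most $m$, put
\[
y+\rho:=\big(E+\rho,\ F+\tfrac12\langle\cdot,\rho\,\cdot\rangle\big)\,.
\]
All the points $y+\rho$ are splittings of the same action $\frac12\langle\varphi,E\varphi\rangle-F(\varphi)$. We select the one in which the interaction has no quadratic part of order at most $m$:
\begin{equation}\label{eq:slice}
\Pi^{E+\rho}(F''+\rho)=0\,,\qquad\text{that is}\qquad\rho=-\Pi^{E+\rho}F''\,.
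\end{equation}
Here and below the dependence on $E+\rho$ is expanded in a Taylor series in $\rho$. By iteration, \eqref{eq:slice} has a unique solution $\rho$ which is a formal series in $F''$ without constant term. By Lemma \ref{lem:geom} its coefficients are covariant multidifferential operators, and $\rho$ is multiplied by $\lambda^a$ when $E$ and $F''$ are.

We claim that $\delta_q\rho=-q$. Put $u=q+\delta_q\rho$, which has order at most $m$. Applying $\delta_q$ to the first form of \eqref{eq:slice} gives
\[
u+(\partial_u\Pi)^{E+\rho}(F''+\rho)=0\,.
\]
Since $F''+\rho$ has no constant term, $u=0$ by induction on the degree in $F$.

Now define
\[
C(y):=\int_0^1\Delta_\rho(y+t\rho)\,dt\,.
\]
Each degree in $F$ receives finitely many contributions. The coefficients of $\Delta$ and of $\rho$ are smooth functions of finite jets, so those of $C$ have the form \eqref{eq:normal}. Covariance and homogeneity are inherited as well. Only quadratic arguments have been inserted in $\Delta$, so $C$ is a counterterm of loop number $L$.

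Under $\delta_q$ the subscript $\rho$ moves with velocity $-q$, and the point $y+t\rho$ moves with velocity $(1-t)q$. Using \eqref{eq:sym},
\begin{align*}
\delta_qC&=\int_0^1\Big[-\Delta_q(y+t\rho)+(1-t)\,(\delta_q\Delta_\rho)(y+t\rho)\Big]dt\\
&=\int_0^1\frac{d}{dt}\Big[(1-t)\,\Delta_q(y+t\rho)\Big]dt=-\Delta_q(y)\,,
\end{align*}
where the subscript $\rho$ is held fixed in $\delta_q\Delta_\rho$.

By Lemma \ref{lem:insert}, inserting $C$ replaces $\V_L$ by $\V_L+C$ and does not affect lower orders. It does not change $\omega$ either, because $\Delta_\rho$ is linear in $\rho$ and has no constant term, so that $C$ has no linear term. Hence \eqref{eq:PL} now holds at order $L$. The sum over $L$ of the counterterms so obtained is again a counterterm, since a given coefficient has a definite loop number. It yields an E-product satisfying \eqref{eq:PL} for all $L$.
\end{proof}

\begin{remark}
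The proof describes all solutions. The PPA for variations with $q=0$ forces an E-product to be independent of $g$. If two solutions agree below loop number $L$, their amplitudes $\V_L$ differ by a counterterm $C$, by Theorem \ref{thm:unique}. By \eqref{eq:PL}, $\delta_qC$ does not depend on $F$. Conversely, every $g$-independent counterterm of loop number $L$ with this property occurs: insert it and restart the induction at $L+1$.
\end{remark}

\subsection{The PPA for the Critical Weight}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The weight $\frac12$ is never critical. Identify $B_w$ with $B_{1/2}$ through $\varphi\mapsto\mu_g^{1/2-w}\varphi$, so that $E$ becomes $\mu_g^{w-1/2}E\mu_g^{w-1/2}$. This identification is covariant, smooth in parameters, and intertwines the rescalings in axiom (7). So it transports the E-product of part (i) for the weight $\frac12$ to an E-product for the weight $w$. If $\mu_{g_s}$ is constant, the identification does not depend on $s$, and \eqref{eq:PPA} is preserved.
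\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $a=0$ and suppose that $T$ satisfies the PPA. Freezing the principal part of any background gives a homogeneous operator $E_0$ with constant coefficients on $\R^D$. Let $g_0$ be the flat metric. For compactly supported $\chi$, the family $(e^{2s\chi}g_0,E_0)$ has $q=0$. By \eqref{eq:PPA}, $T$ is constant along it. Take $\chi$ constant on a ball containing the supports of the arguments. By covariance, $T$ is the same on $(g_0,E_0)$ and on $(\lambda^2g_0,E_0)=d_\lambda^*(g_0,E_0)$. Hence $T$ is covariant under dilations and translations of $(g_0,E_0)$.

Let $G(x-y)$ be the parametrix obtained as the inverse Fourier transform of the inverse symbol of $E_0$, extended across $\xi=0$ as in \cite[Secs.~3.2, 7.1]{Ho03}. It is locally integrable and smooth away from $0$. Moreover $\lambda^{D-m}G(\lambda x)-G(x)$ is a polynomial of degree less than $m$. By averaging we may take $G$ real and symmetric, with $G(-x)=(-1)^mG(x)$.

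The derivatives of $G$ of order $2m+2$ cannot all vanish on the connected set $\R^D\setminus\{0\}$, since $G$ is not a polynomial. So there are components $b,c$ and multi-indices with $|\alpha|=|\beta|=m+1$ such that
\[
v(x-y):=\partial_x^\alpha\partial_y^\beta G_{bc}(x-y)
\]
is not identically zero away from $0$. There $v$ is homogeneous of degree $-d$, where $d=D+m+2$, and it has parity $(-1)^m$.

Consider $F_1=\int f_1(\partial^\alpha\varphi_b)^k$ and $F_2=\int f_2(\partial^\beta\varphi_c)^k$ at $P=G$. A dilation changes $G$ by a polynomial annihilated by $\partial^\alpha$ and $\partial^\beta$. By (2) and (3), this change has no effect on the products of $F_1$ and $F_2$. For $j\geq1$, the distribution $f\mapsto T_1(\int f(\partial^\alpha\varphi_b)^j)(G,0)$ is thus translation invariant and homogeneous of degree $-jd/2$. Hence it is zero, and (3) gives $T_1(F_1)=F_1$. Likewise $T_1(F_2)=F_2$. It follows that $T_2(F_1,F_2)(G,0)$ is given by a distribution $u(x-y)$ which is homogeneous of degree $-kd$ on all of $\R^D$. By (5) it equals $k!\,v^k$ away from $0$. By \cite[Thm.~3.2.4]{Ho03} such an extension exists only if
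\begin{equation}\label{eq:res}
\int_{|x|=1}v^kp=0\quad\text{for every homogeneous polynomial $p$ of degree }kd-D\,.
\end{equation}

If $D$ is even, $k=2$ and $p=|x|^{2d-D}$ contradict \eqref{eq:res}. If $D$ is odd, normalize $\max|v|=1$ on the unit sphere. Choose a polynomial $p_0$ of parity $(-1)^m$ with $|p_0-v|<\frac12$ on the sphere. For odd $k$ we have $kd-D\equiv m\pmod2$. So for large odd $k$, $p_0$ agrees on the sphere with a homogeneous polynomial of degree $kd-D$. The function $vp_0$ is negative only where $|v|<\frac12$, and it is at least $\frac3{16}$ on the non-empty open set where $|v|>\frac34$. Hence $\int v^{k-1}\,vp_0>0$ for large odd $k$, again contradicting \eqref{eq:res}.
\end{proof}

\begin{corollary}
For the scalar field of \cite{DDR20}, Wick monomials satisfying the Leibniz rule and the PPA exist if and only if $D>2$. For $D=2$ the PPA can be imposed for all variations which preserve the area density. It can be imposed for all variations if the field is given any weight $w\neq0$.
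\end{corollary}

\begin{proof}
For existence, restrict Theorem \ref{thm:main} to the backgrounds of Remark \ref{rem:model}. For $D=2$ and $w=0$, the proof of part (ii) with $E_0=-\Delta$ uses only conformally flat metrics with vanishing one-form and potential, and orientation preserving arrows. These all belong to the model of \cite{DDR20}. It does not use (7), nor the wave front condition in (6), nor (4) beyond the normalization of $T_1$ on constants.
\end{proof}

\section{Interacting Models}\label{sec:int}

The main application of the PPA in \cite{HW05} is the conservation of the interacting stress tensor for $D>2$. We close with its Euclidean counterpart, which also covers gauge currents and needs no restriction on the dimension.

Let $X$ be the first order operator on $\Gamma(B_w)$ which generates a compactly supported one-parameter group of automorphisms of the Euclidean bundle $B\to M$. The group may move the base. Write $\partial_XF(\varphi)=\langle F'(\varphi),X\varphi\rangle$. Let $\mathcal S=\frac12\langle\varphi,E\varphi\rangle-F$ be the total action, with $F\in\Ploc$ arbitrary. Then $\partial_X\mathcal S$ belongs to $\Ploc$.

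\begin{proposition}\label{prop:ward}
Let $w$ be non-critical and let $T$ be the E-product constructed in the proof of Theorem \ref{thm:main}(i). If $G$ is a symmetric fundamental solution of $E$, then
\[
T(\partial_X\mathcal S\otimes e^F)(G,0)=0\,.
\]
\end{proposition}

\begin{proof}
Transport $E$, $G$ and $F$ by the group. The velocities are $q=X^tE+EX$, $-XG-GX^t=-GqG$ and $\partial_XF$. So the family of parametrices is adapted, and $\partial_X\mathcal S=Q-\partial_XF$. By covariance $T(e^F)(G,0)$ is constant along this family. Hence \eqref{eq:PPA} gives
\[
T(\partial_X\mathcal S\otimes e^F)(G,0)=\omega(q)\,T(e^F)(G,0)\,.
\]
It remains to show that $\omega(q)=0$. By linearity we may assume that $X$ is supported in a neighbourhood as in Lemma \ref{lem:torus}. There $G$ differs from the inverse of the operator on the torus by a smooth symmetric kernel $S$ with $ES=0$. This changes $\omega(q)$ by $\frac12\langle S,q\rangle=0$. On the torus $\omega(q)=\frac12\partial_q\log\det|A|$ by Proposition \ref{prop:oneloop}, and this vanishes because the determinant is invariant under automorphisms.
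\end{proof}

\begin{remark}
For the scalar field, passing from weight $0$ to weight $w$ changes $Q$ by $-w\langle\nu\varphi,E\varphi\rangle$, where $\nu=\mu_g^{-1}\partial_s\mu_{g_s}$. So the stress tensor is modified by a pure trace term proportional to the field equation. A modification of this kind was proposed for free fields by Moretti \cite{Mo03}, and it was doubted in \cite{HW05} that it could lead to a conserved tensor in interacting theories. Proposition \ref{prop:ward} shows that in Riemannian signature it does, also for $D=2$.
\end{remark}

\appendix
\section{Meromorphic Continuation}\label{app}

We use the real Fulton--MacPherson compactification \cite{FM94,AS94} of the space of $n$ distinct points of $\R^D$ modulo translations. It is a manifold with corners $X_n$, with a proper smooth map onto $(\R^D)^{n-1}$ which is a diffeomorphism from the interior onto the configurations of distinct points. Its boundary hypersurfaces are indexed by the subsets $I\subset\{1,\dots,n\}$ with $|I|\geq2$. Let $\rho_I$ be their defining functions. The directions $(x_i-x_j)/|x_i-x_j|$ extend smoothly to $X_n$, and $|x_i-x_j|$ is a smooth positive multiple of $\prod_{I\ni i,j}\rho_I$. Lebesgue measure pulls back to a smooth density.

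\begin{lemma}\label{lem:mero}
Let $(h_s,P_s)$ be a smooth family and let $F_1,\dots,F_n$ be monomials. The distribution in $(s,x_1,\dots,x_n)$ defined by
\[
\Upsilon_{K(z_1)}\cdots\Upsilon_{K(z_e)}(F_1\cdots F_n)(0)
\]
continues meromorphically from large $\operatorname{Re}z_j$. Near $z=0$ it becomes holomorphic after multiplication by a product of linear forms $\sum_{j\in I}z_j$, whose number is bounded in terms of $e$ and $n$. Its image under $\ev$ satisfies the wave front condition of axiom (6).
\end{lemma}

\begin{proof}
In a chart put $r=|x-y|$ and $\theta=(x-y)/r$. For $z$ in a bounded set,
\begin{equation}\label{eq:kernel}
\sin(\pi mz)\,K(z;x,y)=r^{m(1+z)-D}\alpha(z,x,r,\theta)+\beta(z,x,y)\,,
\end{equation}
where $\alpha$ and $\beta$ are holomorphic in $z$ and smooth in $s$ and in the other variables, up to $r=0$. Indeed, the term of degree $-m(1+z)-j$ in the symbol extends to a homogeneous distribution in $\xi$, with at most simple poles at $mz\in\mathbb Z$. Its inverse Fourier transform is homogeneous of degree $m(1+z)+j-D$ and smooth away from $0$ \cite[Secs.~3.2, 7.1]{Ho03}. Multiply these transforms by $\sin(\pi mz)$ and sum them by Borel's lemma. This gives $\alpha$, and the remainder is $C^k$ for every $k$. Derivatives of $K$ have the same form as \eqref{eq:kernel}, with the exponent lowered by an integer.

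The distribution in question is a finite sum of products of derivatives of kernels $K(z_j;x_i,x_{i'})$. Work near a point of $M^n$, and group the indices into blocks of coinciding points. For each block choose a chart, and use as coordinates one of its points and the differences from that point. Denote these collectively by $y$ and $\xi$. Kernels joining different blocks are smooth. If $i=i'$, only $\beta$ contributes for large $\operatorname{Re}z_j$.

Insert \eqref{eq:kernel} in the remaining kernels, expand, and pull the integration over $\xi$ back to the product of the spaces $X_{n'}$ of the blocks. Apart from the factors $1/\sin(\pi mz_j)$, each term is an integral of
\[
\prod_I\rho_I^{\ell_I(z)}
\]
against a smooth, compactly supported density which is holomorphic in $z$. Here $\ell_I(z)$ is an integer plus $m\sum z_j$, the sum running over those kernels inside $I$ for which the term $\alpha$ was chosen. If there are none, $\ell_I=0$. Integration by parts in the $\rho_I$ continues the integral meromorphically, with at most one simple pole through $z=0$ for each $I$. This proves the first two assertions.

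Derivatives in $(s,y)$ act only on the smooth density, so they do not increase the number of integrations by parts. Hence, uniformly on the tori defining $\ev$, the continuation is smooth in $(s,y)$ with values in the distributions in $\xi$ of one fixed order $k_0$. Let $(\tau,\eta,\zeta)$ be dual to $(s,y,\xi)$. After localization, the Fourier transform is
\[
O\big((1+|\tau|+|\eta|)^{-k}(1+|\zeta|)^{k_0}\big)\quad\text{for every }k\,.
\]
So $\tau=0$ and $\eta=0$ on the wave front set. The components of $\eta$ are the sums of the $p_i$ over the blocks, which gives (6).
\end{proof}

\end{document}
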